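# Exact large-N solution of a spin model for the evolution of robustness under noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Biological function is produced by noisy dynamics whose rules are shaped by evolution. Sakata, Hukushima and Kaneko modeled this process by $N$ Ising spins whose interactions are selected for the alignment of a few target spins. Their simulations with $N\le30$ indicated a robust "local Mattis" phase at intermediate noise $T_S$. We solve this model rigorously as $N\to\infty$, with a fixed number of targets and selection strength proportional to $N^2$. The local Mattis phase exists and ends at a first-order transition with $T_S^{c2}\propto\sqrt N$. On this scale a one-variable maximization gives the fitness, energy, frustration and critical mutation rate, and the adapted phenotype is reached in $O(\ln N)$ sweeps from every initial configuration. The lower boundary has a different exponent. For $T_S=N^a$, frustration around the targets vanishes if $1/4<a<1/2$ and equals that of random interactions if $0<a<1/4$. In both ranges evolution places the spins at their critical point, where any fixed mutation rate destroys the adaptation.

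## I. Introduction

A protein must fold, and a gene network must reach its expression pattern, in the presence of noise. The outcome must also tolerate mutations. When does selection for function alone produce both kinds of robustness? Why should it produce a funnel-shaped energy landscape?

Sakata, Hukushima and Kaneko [1,2] studied these questions in a spin model, building on Saito, Sasai and Yomo [3]. Their simulations showed three regimes. At high noise there is no adaptation, and at low noise the genotypes are adapted but frustrated. In between lies the local Mattis state (LMS), which has no frustration around the target spins, relaxes quickly and tolerates mutations.

Later analytical work changed the model to make the replica method applicable. Reference [4] uses a logarithmic fitness. The double-replica theory of Pham and Kaneko [5] uses an effective potential for the couplings, neglects the direct effect of fitness on non-target bonds, and assumes replica symmetry. Numerically, Sakata and Kaneko [6] found a dominant Mattis-like eigenmode in evolved interactions, and Ikeda, Kaneko and Hatakeyama [7] enumerated all genotypes at $N=6$. To our knowledge, neither the existence of the LMS phase nor its boundaries have been derived for the original model at large $N$.

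Here we derive them, with the Hamiltonian, fitness and genotype distribution of Ref. [1]. The proofs draw on several known ideas:

- the convexity bound on eigenvalue large deviations of Lubetzky and Zhao [8];
- Chatterjee's approximate mean-field equations [9];
- the splitting of an interaction into a low-rank part and a weak remainder [10];
- the spherical-integral tilt of Guionnet and Husson [11].

We also use a Poincaré inequality of Eldan, Koehler and Zeitouni [12].

Section II defines the model, and Sec. III states the results. They are proved in Sec. IV by an analysis of the fitness landscape. Section V discusses their meaning and limits.

## II. Model setup

The phenotype consists of $N$ Ising spins, and the genotype $\boldsymbol J$ of symmetric couplings $J_{ij}=\pm1$. The spins equilibrate at temperature $T_S$ under
$$H=-\frac1{\sqrt N}\sum_{i<j}J_{ij}S_iS_j .$$
The fitness $\Psi(\boldsymbol J)$ is the probability that $t\ge2$ designated target spins are parallel. With $U$ the uniform distribution on genotypes, the stationary distribution of evolution is
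$$P(\boldsymbol J)=U(\boldsymbol J)\,e^{\beta_J\Psi(\boldsymbol J)}/Z_J .$$

At fixed $\beta_J$ the ratio $P/U$ is bounded, so no LMS can survive as $N\to\infty$. Selection has to compete with the entropy of about $N^2/2$ bonds. We therefore fix $t$ and $\gamma>0$ and set
$$n=N-t,\qquad \beta_J=\gamma n^2 .$$

From now on, $\tau\in\{\pm1\}^t$ denotes the targets and $S\in\{\pm1\}^n$ the other spins. Let $K$ be the zero-diagonal matrix of non-target couplings, and let $r_i\in\{\pm1\}^n$ list the couplings of target $i$ to the non-targets. Put
$$b=\frac1{T_S\sqrt N},\qquad \beta=b\sqrt n\simeq\frac1{T_S},\qquad \kappa=bn\simeq\frac{\sqrt N}{T_S},\qquad A=bK .$$
The Gibbs weight is then
$$\exp\Big[\tfrac12S^{T}AS+u_\tau\cdot S+b\sum_{i<j\le t}J_{ij}\tau_i\tau_j\Big],\qquad u_\tau=b\sum_i\tau_ir_i ,$$
with $\|u_\tau\|\le t\beta$. Let $\lambda$ be the largest eigenvalue of $A$, let $v$ be a corresponding unit eigenvector, and set $B=A-\lambda vv^T$.

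With $\bar r=t^{-1}\sum_i r_i$, the frustration parameters of Ref. [1] are
$$\Phi_1=\binom t2^{-1}\sum_{i<j\le t}J_{ij},\qquad \Phi_2=\binom t2^{-1}\sum_{i<j}\frac{r_i\cdot r_j}n,\qquad \Phi_3=\frac{\bar r^{T}K\bar r}{n(n-1)} .$$
The LMS is defined by $\Phi_1=\Phi_2=1$ and $\Phi_3<1$, which we require of the limiting values.

Limits of random quantities are taken in probability under $P$. "Typically" means with $P$-probability tending to one. Unmarked norms are Euclidean or operator norms, and $c,C$ are positive constants independent of $N$.

## III. Results

### A. Fitness and energy

Let $M(\lambda)$ be the largest solution of $M=\tanh\lambda M$, and define
$$I(\phi)=\tfrac{1+\phi}2\ln(1+\phi)+\tfrac{1-\phi}2\ln(1-\phi),\qquad f(h)=\frac{\cosh th}{2^{t-1}\cosh^th}.$$
The value $f(0)=2^{1-t}$ is the fitness of independent random targets.

**Theorem 1.** *For fixed $\kappa>0$,*
$$\lim_{N\to\infty}\frac{\ln Z_J}{n^2}=\max_{0\le\phi\le1}G(\phi),\qquad G(\phi)=\gamma f\big(\kappa M(\kappa\phi)\big)-\tfrac12I(\phi). \tag{1}$$
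*If $\phi$ is the maximizer and $M=M(\kappa\phi)$, then*
$$\lambda\to\kappa\phi,\qquad \|B\|\to0,\qquad \Psi\to f(\kappa M),\qquad \langle H\rangle/N^{3/2}\to-\tfrac12\phi M^2 .$$

If there are several maximizers, Theorems 1–4 hold with $\phi$ a maximizer that may depend on the genotype.

The transition follows from Eq. (1). The first term of $G$ is constant for $\phi\le1/\kappa$. Hence a nonzero $\phi$ beats $\phi=0$ exactly when $\kappa>1$ and
$$\gamma>\gamma_c(\kappa)=\min_{1/\kappa<\phi\le1}\frac{I(\phi)}{2\,[f(\kappa M(\kappa\phi))-2^{1-t}]}.$$
The function $\gamma_c$ decreases continuously and strictly from $\infty$ to $0$. The equation $\gamma_c(\kappa_c)=\gamma$ therefore defines a unique $\kappa_c>1$, and
$$T_S^{c2}\simeq\sqrt N/\kappa_c .$$
For $\kappa<\kappa_c$ we have $\phi=0$. For $\kappa>\kappa_c$ we have $1/\kappa<\phi<1$, the last inequality because $I'(1^-)=\infty$. The transition is thus of first order.

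For $t=2,3$ the nonzero maximizer is unique. Indeed, $f$ is then affine in $\tanh^2h$, while $\tanh^2\sqrt u$ is concave in $u$ and $M(\lambda)^2$ is concave for $\lambda>1$.

Comparing $G(\phi)$ with $G(\lambda_0/\kappa)$ for any fixed $\lambda_0>1$, and using $I(\phi)\ge\phi^2/2$, gives
$$\kappa\phi\to1\qquad(\kappa\to\infty). \tag{2}$$
The scaled energy is therefore zero at high noise, negative below $T_S^{c2}$, and tends to zero again at low noise. This establishes the non-monotonic behavior observed in Ref. [1].

### B. Frustration

**Theorem 2.** *For fixed $\kappa$, $\Phi_1\to1$. Moreover:*

*(a) If $\kappa>\kappa_c$, then $\Phi_2\to1$ and $\Phi_3\to\phi\in(1/\kappa,1)$. With $\sigma=r_1$,*
$$\|K-\phi\,\sigma\sigma^T\|=o(n),\qquad \|r_i-\sigma\|=o(\sqrt n). \tag{3}$$

*(b) If $\kappa<\kappa_c$, then $\Phi_3\to0$. The parameter $\Phi_2$ tends to the pair correlation of $t$ Ising spins with weight $\exp(g\sum_{i<j}s_is_j)$, where $g=2^{1-t}\gamma\kappa^2$.*

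Part (a) is the LMS phase. The limit in (b) lies strictly between 0 and 1, and equals $(e^{4g}-1)/(e^{4g}+3)$ for $t=3$. A paramagnetic phase with correlated target couplings also appears in the approximate theory of Ref. [5].

### C. Relaxation dynamics

Equation (3) gives, uniformly over all spin configurations,
$$H=-\tfrac12N^{3/2}\big[\phi\,(\sigma\cdot S/n)^2+o(1)\big].$$
This is a funnel toward $\pm\sigma$. It leaves open the possibility of traps near $\sigma\cdot S=0$, which the next theorem excludes.

**Theorem 3.** *Fix $\kappa>\kappa_c$ and a typical genotype. Run heat-bath dynamics at $T_S$, updating each spin at rate one. If $s_N/\ln N\to\infty$, the probability that the targets are parallel at time $s_N$ tends to $f(\kappa M)$, uniformly in the initial configuration.*

### D. Robustness to mutation

Let $\boldsymbol J^\mu$ be obtained by flipping each bond independently with a fixed probability $\mu\in(0,1/2)$.

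**Theorem 4.** *Fix $\kappa>\kappa_c$ and put $\kappa_\mu=(1-2\mu)\kappa$. Then $\Psi(\boldsymbol J^\mu)\to f(\kappa_\mu M(\kappa_\mu\phi))$. This exceeds $2^{1-t}$ exactly when*
$$\mu<\mu_c=\frac12\Big(1-\frac1{\kappa\phi}\Big).$$
*If the mutant is instead evaluated at a working temperature $T_S'=o(\sqrt N)$, as in Ref. [1], its fitness tends to 1.*

By Eq. (2), $\mu_c\to0$ as $\kappa\to\infty$. Tolerance to mutation is therefore greatest at intermediate noise.

### E. Size dependence of the lower transition temperature

Theorem 2 shows no lower transition on the scale $\sqrt N$. It occurs on a much smaller scale.

**Theorem 5.** *Let $T_S=N^a$ with $0<a<1/2$ and $a\ne1/4$. Then*
$$\Psi\to1,\qquad\lambda\to1,\qquad\|B\|\to0,\qquad\Phi_3\to0,\qquad\Psi(\boldsymbol J^\mu)\to2^{1-t}.$$

*(a) If $a>1/4$, then $\Phi_1\to1$ and $\Phi_2\to1$.*

*(b) If $a<1/4$, then $\Phi_2\to0$.*

*(c) The limits $\Psi\to1$ and $\Phi_2,\Phi_3\to0$ also hold for any sequence $T_S\to0$.*

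In this sense $T_S^{c1}=N^{1/4+o(1)}$. Table I collects the results.

| Noise $T_S$ | Phase | $\Psi$ | $\Phi_2$ | $\Phi_3$ | Tolerated mutation rate |
|---|---|---|---|---|---|
| $\sqrt N/\kappa$, $\kappa<\kappa_c$ | paramagnetic | $2^{1-t}$ | in $(0,1)$ | 0 | not adapted |
| $\sqrt N/\kappa$, $\kappa>\kappa_c$ | LMS | $f(\kappa M)$ | 1 | $\phi$ | $\mu_c>0$ |
| $N^a$, $\frac14<a<\frac12$ | critical LMS | 1 | 1 | 0 | 0 |
| $N^a$, $0<a<\frac14$ | adapted, frustrated | 1 | 0 | 0 | 0 |

*Table I. Limits as $N\to\infty$. Mutants are evaluated at the temperature of evolution.*

## IV. Fitness landscape

We use standard concentration inequalities throughout. We also use the fact that a symmetric $n\times n$ matrix with independent, centered, bounded entries has norm $O(\sqrt n)$ with probability tending to one.

### A. Entropy and fitness at a given eigenvalue

**Lemma 1.** *Fix $p$, and let $\lambda_1,\dots,\lambda_p$ be the eigenvalues of $A$ of largest modulus. Uniformly in $\phi\in[0,1]$,*
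$$U\big(\lambda_1^2+\dots+\lambda_p^2\ge\kappa^2\phi^2\big)\le\exp\big[-\tfrac12n^2I(\phi)+O(n\ln n)\big].$$

*Proof.* Let $W$ be symmetric with $\sum_{k,l}W_{kl}^2=1$. Since $\ln\cosh\sqrt u$ is concave,
$$\ln \mathbb E_U\,e^{(sn/2)\operatorname{tr}WK}\le\tfrac12\sum_{k,l}\ln\cosh(snW_{kl})\le\tfrac12n^2\ln\cosh s .$$
Optimizing Markov's inequality over $s$ gives $U(\operatorname{tr}WK\ge\phi n)\le e^{-n^2I(\phi)/2}$. On the event in the lemma, $\operatorname{tr}WK\ge\phi n$ for some such $W$ of rank at most $p$. These matrices have an $n^{-3}$-net of size $e^{O(n\ln n)}$, and a union bound finishes the proof. ∎

Independent targets in fields $h_i$ are parallel with probability
$$F(h)=2^{1-t}\sum_{Q\subset\{1,\dots,t\},\ |Q|\text{ even}}\ \prod_{i\in Q}\tanh h_i\ \le\ f(\max_i|h_i|).$$
Equality holds only when all $h_i$ are equal. Conditioning on $S$ gives $\Psi=\langle F(h)\rangle+O(b)$, where $h_i=b\,r_i\cdot S$.

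**Lemma 2.** *For fixed $\kappa$, $\Psi\le f(\kappa M(\lambda))+o(1)$ uniformly over all genotypes.*

*Proof.* Put $y=AS+u_\tau$, $z_k=\tanh y_k$ and $\xi=S-z$. The variable $\xi_k$ has mean zero given all other spins. For $l\ne k$, replacing $S_k$ by 0 changes $\xi_l$ by at most $b$. Hence $|\langle\xi_k\xi_l\rangle|\le2b$, and for every vector $w$,
$$\langle(w\cdot\xi)^2\rangle\le(1+2\kappa)\|w\|^2 .$$
Apply this to the rows of $A$ and to $br_i$. With Gibbs probability $1-o(1)$,
$$\|y-Az\|=o(\sqrt n),\qquad h_i=b\,r_i\cdot z+o(1). \tag{4}$$
Let $q=\|z\|/\sqrt n$. Since $z\operatorname{artanh}z$ is convex in $z^2$,
$$nq\operatorname{artanh}q\le z\cdot y=z^TAz+o(n)\le n\lambda q^2+o(n). \tag{5}$$
Thus $q\le M(\lambda)+o(1)$. The Cauchy–Schwarz inequality gives $|h_i|\le\kappa M(\lambda)+o(1)$. ∎

### B. Weakly coupled spins

For a symmetric matrix $R$, let $\nu_w(S)\propto\exp(\frac12S^TRS+w\cdot S)$. Let $\partial_k\varphi$ be half the difference between the values of $\varphi$ at $S_k=1$ and $S_k=-1$. Suppose the spectrum of $R$ lies in an interval of length $\Delta<1$. Theorem 1 of Ref. [12], applied after adding a multiple of the identity to $R$, implies
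$$\operatorname{Var}_{\nu_w}\varphi\le(1-\Delta)^{-1}\,\mathbb E_{\nu_w}\|\nabla\varphi\|^2 \tag{6}$$
for all $w$ and $\varphi$. Because this holds in every field, $z\cdot S$ is sub-Gaussian with variance parameter $\|z\|^2/(1-\Delta)$.

Now suppose that $R$ has zero diagonal, $\|R\|=o(1)$, and rows of norm at most $\beta=o(1)$. Put $y=w+RS$. Conditioning on the other spins gives
$$\operatorname{Cov}(S_k,\varphi)=\mathbb E[\operatorname{sech}^2y_k\,\partial_k\varphi]+\operatorname{Cov}(\tanh y_k,\varphi).$$
For a unit vector $z$, put $\Theta=\sum_kz_k\tanh y_k$ and $d_k=z_k\operatorname{sech}^2y_k$. Using the identity with $\varphi=z\cdot S$ and then with $\varphi=\Theta$, we get
$$\operatorname{Var}(z\cdot S)=\mathbb E[z\cdot d]+\mathbb E[d\cdot\nabla\Theta]+\operatorname{Var}\Theta. \tag{7}$$

Taylor's formula and $|\tanh''|\le2|\tanh|$ give $\nabla\Theta=Rd+\zeta$, where
$$|\zeta_l|\le C\sum_kR_{kl}^2|z_k|\,(|\tanh y_k|+\beta).$$
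The matrix $(R_{kl}^2)$ has row sums, and hence norm, at most $\beta^2$. Therefore
$$\|\zeta\|\le C\beta^2\Big[\Big(\sum_kz_k^2\tanh^2y_k\Big)^{1/2}+\beta\Big]. \tag{8}$$
In particular, Eqs. (6)–(8) give, uniformly in $w$ and $z$,
$$\operatorname{Var}(z\cdot S)=\sum_kz_k^2\,\mathbb E\operatorname{sech}^2y_k+o(1). \tag{9}$$

Finally, let $\Lambda(u)=\ln\mathbb E\,e^{u\cdot S}$ under the weight $e^{S^TAS/2}$. By symmetry $\Lambda\ge0$. The marginal weight of the targets is
$$\exp\Big[\Lambda(u_\tau)+b\sum_{i<j\le t}J_{ij}\tau_i\tau_j\Big]. \tag{10}$$
Thus $\Psi\le1-c$ if the $\Lambda(u_\tau)$ are bounded, and $\Psi\to2^{1-t}$ if they tend to zero.

### C. Proof of Theorems 1, 2 and 4

We use one observation repeatedly. Suppose $\kappa$ is fixed and $\|A-\lambda\sigma\sigma^T/n\|=o(1)$ for a sign vector $\sigma$. The Gibbs weights then agree with Curie–Weiss weights up to $e^{o(n)}$, so $|\sigma\cdot S|/n$ concentrates at $M(\lambda)$.

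*Variational formula.* Draw the $K_{kl}$ independently with mean $\phi<1$, and set every entry of every $r_i$ to 1. By the observation, $\Psi\to f(\kappa M(\kappa\phi))$. The log-likelihood ratio with respect to $U$ is $\frac12n^2I(\phi)+O(n)$. This proves the lower bound in Eq. (1).

For the upper bound, define $\phi=\lambda/\kappa$ and $\phi'=(\lambda_1^2+\lambda_2^2)^{1/2}/\kappa\in[\phi,1]$. Divide the range of $(\phi,\phi',\Psi)$ into small cells. By Lemmas 1 and 2, each nonempty cell contributes to $Z_J$ at an exponential rate of at most
$$\gamma\Psi-\tfrac12I(\phi')\le G(\phi),$$
up to an arbitrarily small error. This proves Eq. (1). It also shows that typically, up to $o(1)$, $\phi$ is a maximizer, $\phi'=\phi$, and Lemma 2 is an equality. The relation $\phi'=\phi+o(1)$ gives $\|B\|=o(1)$.

*The case $\phi>0$.* Equality in Lemma 2 forces $h_i=\pm\kappa M+o(1)$, with a common sign, with Gibbs probability $1-o(1)$. Choose such a configuration that also satisfies Eq. (4). Then the Cauchy–Schwarz inequality is saturated, so $\|z\mp Mr_i\|=o(\sqrt n)$ for every $i$. Equation (5) is saturated too, so $z$ is asymptotically parallel to $v$. This gives Eq. (3), from which the limits of $\Phi_2$, $\Phi_3$ and the energy follow.

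*The case $\phi=0$.* Now $\|A\|=o(1)$, so $\Phi_3$ and the scaled energy vanish. Apply Eq. (9) with $R=A$ and $\|w\|\le t\beta$. By Eq. (6), $\mathbb Ey_k^2=o(1)$ for all $k$. Hence $\Lambda(u_\tau)=\frac12\|u_\tau\|^2+o(1/n)$. Expanding Eq. (10) gives, uniformly in the target couplings,
$$\Psi=2^{1-t}\Big[1+\sum_{i<j\le t}\big(bJ_{ij}+b^2r_i\cdot r_j\big)\Big]+o(1/n).$$
Given the other bonds, the law of the $r_i$ is therefore within a factor $e^{o(n)}$ of the product measure with weight $\prod_k\exp(g\sum_{i<j}r_{ik}r_{jk})$. Hoeffding's inequality proves Theorem 2(b).

*The parameter $\Phi_1$.* Changing a target bond $J_{ij}$ from $-1$ to $1$ replaces $\Psi$ by
$$\frac{\Psi}{1-(1-e^{-4b})\operatorname{Prob}(\tau_i\ne\tau_j)}. \tag{11}$$
Since $|h_i|\le\kappa$, both $\Psi$ and this probability are bounded below. The change raises $\beta_J\Psi$ by at least $cn$, so $P(J_{ij}=-1)\le e^{-cn}$.

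*Mutations.* The mutant matrix is $(1-2\mu)A+O(\beta)$ in norm, so $|\sigma\cdot S|/n\to M(\kappa_\mu\phi)$. The mutant target couplings are $(1-2\mu)r_i$ plus centered noise independent of the mutant matrix.

Under the Gibbs measure of the non-targets alone, this noise contributes variance at most $b^2n\to0$ to $h_i$. The true law of $S$ has bounded density with respect to that measure, because $|h_i|\le\kappa$. Hence $h_i=\kappa_\mu\,\sigma\cdot S/n+o(1)$, which gives the stated fitness.

If $T_S'=o(\sqrt N)$, energy dominates entropy and $|\sigma\cdot S|/n\to1$. The fields then have a common sign, diverge, and dominate the bonds between targets. The fitness tends to 1. ∎

### D. Proof of Theorem 3

Let $X=v\cdot S$ and $Y=BS$, so that $AS=\lambda Xv+Y$. Here $\lambda\ge1+c$. Since $\lambda v=Av$ and $B=A(1-vv^T)$,
$$|v_k|\le C/\sqrt n,\qquad \sum_lB_{kl}^2\le\kappa^2/n,\qquad |Y_k|\le\kappa .$$
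All flip rates are bounded below, and the generator satisfies $\mathcal LS=\tanh(AS+u_\tau)-S$. From $|\tanh y-y|\le|y|^3$ we obtain
$$\mathcal LX=(\lambda-1)X+O\Big(\frac{|X|^3}n+\frac{1+\|Y\|^2}{\sqrt n}\Big).$$
In the region $|X|\le\delta\sqrt n$, it follows that
$$\mathcal LX^2\ge[2(\lambda-1)-C\delta^2]X^2-C\delta(1+\|Y\|^2)+c,$$
$$\mathcal L\|Y\|^2\le-\|Y\|^2+o(1)X^2+C .$$
The constant $c$ comes from the squared jumps of $X$. The second line uses $\|B\|=o(1)$.

Put $V=X^2-\eta\|Y\|^2$ and $\Gamma=1+X^2+\|Y\|^2$. Choosing first $\eta$ and then $\delta$ small gives $\mathcal LV\ge c\Gamma$ in this region. The jumps of $V$ are bounded, and the sum of their squares is at most $C\Gamma$. Since $|V|\le\Gamma$, Taylor's formula gives, for a large constant $V_0$,
$$\mathcal L\operatorname{arsinh}(V/V_0)\ge\frac{(c-C/V_0)\,\Gamma}{\sqrt{V_0^2+V^2}}\ge c'>0 .$$
The function $\operatorname{arsinh}(V/V_0)$ is $O(\ln n)$ everywhere. By optional stopping, the mean time to reach $|X|>\delta\sqrt n$ is $O(\ln n)$ from any initial state.

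By Eq. (3), $x=X/\sqrt n$ has drift $\tanh\lambda x-x+o(1)$, uniformly in the configuration. Its jumps are $O(1/n)$ and occur at total rate $O(n)$. On a bounded time interval it therefore follows $\dot x=\tanh\lambda x-x$ to any fixed accuracy, except with probability $e^{-cn}$.

Starting from $|x|>\delta$, it thus enters any given neighborhood of $\pm M$ in bounded time and stays there for a time $n$, with probability $1-o(1)$. During this period each target is resampled at rate one in the field $\pm\kappa x+o(1)$, with a common sign. This proves the claim for $s_N\le n$. The Markov property extends it to larger $s_N$. ∎

### E. The landscape near the critical point

In this subsection, $T_S=N^a$ with $0<a<1/2$, and we consider genotypes with $\lambda=1+o(1)$ and $\|B\|=o(1)$. The eigenvalue equation gives $\|v\|_\infty\le2\beta$.

Let $R=B+\lambda\operatorname{diag}(v_k^2)$ be the off-diagonal part of $B$. It satisfies the assumptions of Sec. IV B. Under $\nu_{xv}$, write
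$$m(x)=\mathbb ES,\qquad \chi(x)=\operatorname{Var}(v\cdot S).$$
Equation (6) gives $\|m'(x)\|\le1+o(1)$, and hence $\|m(x)\|\le(1+o(1))|x|$.

Linearize the top mode by $e^{\lambda(v\cdot S)^2/2}\propto\int e^{-x^2/2\lambda+xv\cdot S}dx$. Without the targets, $x$ has an even density $p$ with
$$(\ln p)''=\chi-1/\lambda\le(\chi-1)+(\lambda-1). \tag{12}$$
By Eq. (6), $\ln\mathbb E_{\nu_{xv}}e^{u_\tau\cdot S}=u_\tau\cdot m(x)+O(\beta^2)$. Up to a uniform factor $1+o(1)$, the joint law of $(x,\tau)$ is therefore as follows. Draw $x$ from
$$\hat p(x)\propto p(x)\prod_i\cosh g_i(x),\qquad g_i(x)=b\,r_i\cdot m(x),$$
and then draw independent targets in the fields $g_i(x)$. With $h=\beta x$,
$$1-\Psi=(1+o(1))\,\mathbb E_{\hat p}[1-F(g)],\qquad |g_i|\le(1+o(1))|h|,\qquad |\partial_h\ln(\hat p/p)|\le2t. \tag{13}$$

**Lemma 3.** *The following bounds hold uniformly in $x$.*

*(i) For each fixed $\eta>0$, $\chi\le1-(1-\eta)\omega(x)+C_\eta\beta^2$, where $\omega(x)=\frac12\tanh^2(x\sqrt{2/n})$.*

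*(ii) If $\|v\|_4^4=o(\beta^2)$, then $\chi\le1-(1-o(1))\beta^2$.*

*(iii) If $\|v-e'\|=O(\beta^2)$ for a vector $e'$ with $\|e'\|_\infty=o(\beta)$, then $\chi\ge1-(1+o(1))(\beta^2+\|e'\|_\infty^2x^2)$.*

The term $\beta^2$ in (ii) and (iii) is the Onsager correction [13], obtained here for individual matrices.

*Proof.* Take $z=v$ in Eq. (7), and put $\rho^2=\sum_kv_k^2\,\mathbb E\tanh^2y_k$. Then $\mathbb E[v\cdot d]=1-\rho^2$ and $\mathbb E\|v-d\|^2\le\rho^2$. Also
$$|d^TRd|\le3\|Rv\|+\|R\|\,\|v-d\|^2,\qquad \|Rd\|\le\|Rv\|+\|R\|\,\|v-d\| .$$
Equations (6)–(8), together with $\beta^2\rho\le\beta\rho^2+\beta^3$, give
$$\chi=1-(1+o(1))\rho^2+O(\|Rv\|+\beta^3). \tag{14}$$
Since $(Rv)_k=\lambda v_k^3$, the error term is $O(\beta^2)$ in general and $o(\beta^2)$ in cases (ii) and (iii).

It remains to estimate $\rho$. Let $\bar y=\mathbb Ey=xv+Rm$ and $s_k^2=\operatorname{Var}y_k$. By Eq. (6),
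$$\|\bar y-xv\|=o(|x|),\qquad s_k^2\le(1+o(1))\beta^2,\qquad \mathbb E(y_k-\bar y_k)^4\le C\beta^4 .$$

(i) Outside a set of indices with $\sum v_k^2=o(1)$, we have $|\bar y_k|\ge(1-o(1))|xv_k|$. Put $\alpha_k=\min(nv_k^2,2)$. Concavity of $\tanh^2\sqrt u$ gives $\tanh^2(xv_k)\ge\alpha_k\omega(x)$. Moreover, $\sum_kv_k^2\alpha_k\ge\sum_k(2v_k^2-1/n)=1$. The triangle inequality now yields
$$\rho\ge(1-o(1))\sqrt{\omega(x)}-2\beta, \tag{15}$$
which proves (i).

(ii) For $|x|\ge5\beta\sqrt n$, Eq. (15) suffices. For smaller $|x|$, apply Eq. (9) to row $k$ of $R$. This row satisfies
$$\sum_lR_{kl}^2\ge(1-1/n)\beta^2-Cv_k^2,\qquad R_{kl}^2\le2b^2+Cv_k^2v_l^2 .$$
Since $b^2\sum_l\mathbb Ey_l^2=O(\beta^4)$, we get $s_k^2\ge(1-o(1))\beta^2-Cv_k^2$.

Next, $\mathbb E\tanh^2y_k\ge s_k^2-C\beta^4$. If $\bar y_k^2\le1/8$, this follows from $\tanh^2y\ge y^2-y^4$. Otherwise the left side is bounded below by a constant. Summing with weights $v_k^2$ gives $\rho^2\ge(1-o(1))\beta^2$.

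(iii) We have $\rho\le(\sum_ke_k'^2\,\mathbb Ey_k^2)^{1/2}+O(\beta^2)$. Insert $\mathbb Ey_k^2=s_k^2+\bar y_k^2$. ∎

The next lemma supplies fit genotypes. We call a probability *negligible* if it decays faster than every power of $n$.

**Lemma 4.** *Let $e$ be a unit vector with $\|e\|_\infty^2\le10\ln n/n$, and let $1\le\lambda_0\le1+n^{-c}$. Draw the $K_{kl}$ independently, with means uniformly $o(1)$ and $\|\mathbb EA-\lambda_0ee^T\|=o(\beta^2)$. With probability tending to one,*
$$\|B\|=O(\beta),\qquad \|v-e\|=o(1),\qquad \lambda=\lambda_0+\beta^2+o(\beta^2),$$
$$(\ln p)''\ge(1-o(1))(\lambda_0-1)-(1+o(1))\|e\|_\infty^2x^2-o(\beta^2). \tag{16}$$
*Moreover, for any target couplings, outside a set of negligible $\hat p$-probability,*
$$g_i(x)=h\,\big[r_i\cdot v/\sqrt n+o(1)\big]. \tag{17}$$

*Proof.* Let $W=A-\mathbb EA$, so that $\|W\|=O(\beta)$. Chebyshev's and Hoeffding's inequalities give
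$$e^TWe=o(\beta^2),\qquad \|We\|^2=(1+o(1))\beta^2,\qquad \|We\|_\infty=O(b\sqrt{\ln n})=o(n^{-1/2}).$$
Second-order perturbation theory gives the stated $\lambda$ and $\|B\|$, and $\|v-e'\|=O(\beta^2)$ with $e'=e+We/\lambda_0$. Equation (16) follows from Eq. (12) and Lemma 3(iii).

By Lemma 3(i), $(\ln\hat p)'\le-1$ for $x\ge\sqrt n/(2\ln n)$. The region $|x|\ge\sqrt n/\ln n$ is therefore negligible. For smaller $|x|$, Lemma 3(iii) gives $\chi=1-o(1)$, so $v\cdot m=(1-o(1))x$. Combined with $\|m\|\le(1+o(1))|x|$, this gives $\|m-xv\|=o(|x|)$ and Eq. (17). ∎

### F. Proof of Theorem 5

Put $D=\beta_J-\ln Z_J$. For every event $\mathcal E$ and every $\epsilon\ge0$,
$$P(\mathcal E,\ 1-\Psi\ge\epsilon)\le e^{D-\beta_J\epsilon}\,U(\mathcal E). \tag{18}$$
We first bound $D$ by constructing fit genotypes. Below, $\eta>0$ is an arbitrarily small constant.

**Step 1: the bound on $D$ for $a>1/4$.** Here $\beta\kappa\to0$ and $n^2\kappa^{-4}\gg n\ln n$. Let $h_*=2\ln\kappa$. Apply Lemma 4 with $e_k=n^{-1/2}$, bond means $\lambda_0/\kappa$, and
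$$\lambda_0=1+(1+3\eta)^2h_*^2/(3\kappa^2).$$
Set every entry of every $r_i$ to 1. Integrating Eq. (16) gives, for $h\ge0$,
$$\partial_h\ln p\ge\frac h{3\beta^2\kappa^2}\big[(1+3\eta-o(1))^2h_*^2-(1+o(1))h^2\big].$$
Since $(\beta\kappa)^{-2}$ is a positive power of $n$, the region $|h|\le(1+\eta)h_*$ is negligible under $\hat p$. Equations (13) and (17) give $1-\Psi\le Ce^{-2h_*}=C\kappa^{-4}$.

These genotypes have $U$-probability at least $\exp[-\frac12n^2I(\lambda_0/\kappa)-O(n)]$. Letting $\eta\to0$ yields
$$D\le\tfrac12n^2I(1/\kappa)+(1+o(1))\frac{n^2h_*^2}{6\kappa^4}. \tag{19}$$

**Step 2: the bound on $D$ for $a<1/4$.** We show that
$$D\le D_0+o(n),\qquad D_0=\frac n{4\beta^2}+n\ln\beta. \tag{20}$$
Let $\lambda_0=1+\eta\beta^2$. Draw $e$ uniformly from the unit sphere, conditioned on $\|e\|_\infty^2\le10\ln n/n$ and $\|e\|_1\ge\sqrt n/2$. These conditions have probability tending to one. Then draw the $K_{kl}$ independently with means $\tanh(\lambda_0e_ke_l/b)$, and call the resulting law of $K$ $\ Q$.

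Lemma 4 applies, because $\|\mathbb EA-\lambda_0ee^T\|=O(\kappa^{-2}\ln^3n)=o(\beta^2)$. Equation (16) gives $\partial_h^2\ln p\ge\eta/2$ for $|h|\le n^c$, provided $c<1/2-2a$. Hence the region $|h|\le\ln^2n$ is negligible under $\hat p$.

By Eq. (17), $1-\Psi$ is negligible whenever $r_i\cdot v\ge\eta\sqrt n$ for all $i$. Since $\|v\|_1\ge\sqrt n/3$, biasing each $r_{ik}$ by $4\eta$ toward the sign of $v_k$ shows that this condition has $U$-probability at least $e^{-C\eta^2n}$.

It remains to compare $Q$ with $U$. Expanding $\ln\cosh$ gives
$$\sum_{k<l}\ln\cosh(\lambda_0e_ke_l/b)=\frac{n\lambda_0^2}{4\beta^2}+O(\beta^{-4}\ln^2n),$$
and the error is $o(n)$. With $\mathbb E_e$ the uniform average over the sphere,
$$\frac{Q(K)}{U(K)}\le e^{-n\lambda_0^2/4\beta^2+o(n)}\ \mathbb E_e\exp\Big(\frac{n\lambda_0}{2\beta^2}e^TAe\Big).$$
The variable $s=1-(e\cdot v)^2$ has density $e^{o(n)}s^{(n-3)/2}(1-s)^{-1/2}$. For the matrices described in Lemma 4, $e^TAe\le\lambda-(1-o(1))s$. The integrand then peaks at $s=(1+o(1))\beta^2$, so
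$$\ln\frac{Q(K)}{U(K)}\le-\frac{n\lambda_0^2}{4\beta^2}+\frac{n\lambda_0\lambda}{2\beta^2}+n\ln\beta-\frac n2+o(n)=D_0+\frac{\eta n}2+o(n).$$
Letting $\eta\to0$ proves Eq. (20).

**Step 3: evolution selects the critical point.** In both cases $D\le(1+o(1))n/(4\beta^2)=o(\beta_J)$, so Eq. (18) gives $\Psi\to1$. Lemma 1 and $I(\phi)\ge\phi^2/2$ show that, typically, the squares of any fixed number of eigenvalues of $A$ sum to at most $1+o(1)$.

Suppose that $\lambda\le1-\eta$. Let $-A_-$ be the spectral part of $A$ below $-\eta/2$. By the preceding bound, $\operatorname{tr}A_-\le C_\eta$. The spectrum of $A+A_-$ has width at most $1-\eta/2$. Let $\mathbb E_*$ denote the average in the Ising model with this matrix. Jensen's inequality and Eq. (6) give
$$\Lambda(u)=\ln\frac{\mathbb E_*e^{u\cdot S-S^TA_-S/2}}{\mathbb E_*e^{-S^TA_-S/2}}\le\frac{\|u\|^2+\operatorname{tr}A_-}\eta .$$
By Eq. (10), this contradicts $\Psi\to1$. Hence $\lambda\to1$ and $\|B\|\to0$, and Sec. IV E applies to typical genotypes. It also follows that $|\Phi_3|\le\|K\|/(n-1)\to0$.

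After mutation the matrix is $(1-2\mu)A+O(\beta)$, with spectral width $1-2\mu+o(1)$. Equation (6) gives $\Lambda(u_\tau)=O(\beta^2)$ for the mutant, so $\Psi(\boldsymbol J^\mu)\to2^{1-t}$.

**Step 4: part (a).** Suppose $\lambda\le1+h_0^2/(3\kappa^2)$ with $1\le h_0\le C\ln n$. We integrate Eq. (12) using Lemma 3(i). The function $\omega$ is increasing, and equals $(1-o(1))h^2/\kappa^2$ for $h=o(\kappa)$. Hence
$$\partial_h\ln\hat p\le-c_\eta(\beta\kappa)^{-2}+2t\qquad\text{for }h\ge(1+\eta)h_0 .$$
Thus $|h|\le(1+o(1))h_0$ with $\hat p$-probability $1-o(1)$.

With $h_0=1$ this would give $\Psi\le1-c$, so typically $\lambda\ge1$. Lemma 1 and Eqs. (18) and (19) then show that, typically,
$$1-\Psi\le\frac{Ch_*^2}{\kappa^4},\qquad \lambda\le1+(1+o(1))\frac{h_*^2}{3\kappa^2}.$$
By Markov's inequality and the preceding bound on $|h|$, with $\hat p$-probability $1-o(1)$,
$$1-F(g)\le e^{-(2-o(1))h_*},\qquad \beta\|m(x)\|\le(1+o(1))h_* .$$
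Since $1-F(g)\ge\frac12(1-\tanh g_i\tanh g_j)$, the first inequality forces all $g_i$ to have one sign and modulus at least $(1-o(1))h_*$. The second then shows that the bound $|b\,r_i\cdot m|\le\beta\|m\|$ is asymptotically saturated. All $r_i$ are therefore asymptotically parallel, and $\Phi_2\to1$.

The bound on $|g_i|$ also gives $\operatorname{Prob}(\tau_i\ne\tau_j)\ge\kappa^{-4-o(1)}$. By Eq. (11), correcting a negative target bond raises $\beta_J\Psi$ by at least $n\kappa^{-3-o(1)}\to\infty$. Hence $\Phi_1\to1$.

**Step 5: part (b).** For a unit vector $e$ with $\|e\|_\infty\le3\beta$, concavity of $\ln\cosh\sqrt u$ gives
$$\ln\mathbb E_U\exp\Big(\frac n{2\beta^2}e^TAe\Big)\le\frac n2\sum_k\ln\cosh\frac{e_k}\beta\le\frac n{4\beta^2}-\frac{cn}{\beta^4}\|e\|_4^4 .$$
Apply Markov's inequality and a net as in Lemma 1. The event that $\lambda=1+o(1)$ and $\|v\|_4^4\ge\eta\beta^2$ has $U$-probability at most $\exp[-(1+c\eta)n/4\beta^2]$. By Eq. (18), typically $\|v\|_4^4=o(\beta^2)$.

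Let $\lambda_*=1+(1-\eta)\beta^2$. If $\lambda\le\lambda_*$, then Lemma 3(ii) gives $\partial_h\ln\hat p\le-\eta h/2+2t$ for $h>0$. This implies $\Psi\le1-c_\eta$. Therefore, typically $\lambda>\lambda_*$.

We now bound the $U$-probability of this event. Let
$$\mathcal I=\mathbb E_e\exp\big(ne^TAe/2\beta^2\big).$$
The inequality $\cosh u\le e^{u^2/2}$ gives $\mathbb E_U\mathcal I\le e^{n/4\beta^2}$.

Since $\operatorname{tr}A=0$, the mean of $e^TAe$ given $s=1-(e\cdot v)^2$ is $\lambda[1-sn/(n-1)]$. The region $s\le\beta^2$ has measure $\beta^ne^{o(n)}$. When $\lambda>\lambda_*$, Jensen's inequality on this region gives
$$\ln\mathcal I\ge\frac n{2\beta^2}-\frac{\eta n}2+n\ln\beta-o(n).$$
By Markov's inequality, $U(\lambda>\lambda_*)\le e^{-D_0+\eta n/2+o(n)}$.

Under $U$, the $r_i$ are independent of $K$, and $U(|\Phi_2|>\delta)\le Ce^{-\delta^2n/2}$. Equations (18) and (20) give
$$P(|\Phi_2|>\delta)\le o(1)+e^{(\eta-\delta^2)n/2+o(n)}.$$
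Choosing $\eta<\delta^2$ proves (b).

**Step 6: part (c).** By Eq. (18) and Lemma 1, it suffices to show that $D=o(n)$. Draw $K$ from $U$, and let $\sigma$ maximize $S^TKS$. Flip each bond unsatisfied by $\sigma$ independently with probability $\epsilon=\eta/\sqrt n$, obtaining $K'$. Off the diagonal, $\mathbb E[K'|K]=(1-\epsilon)K+\epsilon\sigma\sigma^T$.

With probability tending to one, $\sigma^TK'\sigma\le Cn^{3/2}$. Moreover, Bernstein's inequality and a union bound give, for all $S$,
$$\sigma^TK'\sigma-S^TK'S\ge n^{3/2}\big\{\eta\,[1-(\sigma\cdot S/n)^2]-o(1)\big\}. \tag{21}$$
Thus $\sigma$ is within $o(n)$ flips of any chosen ground state of $K'$, up to sign. Given $K'$, there are only $e^{o(n)}$ possibilities for $\sigma$.

For fixed $K'$ and $\sigma$, let $n_+$ and $n_-$ count the satisfied and unsatisfied bonds. Summed over $K$, the transition probabilities are at most $(1+\epsilon)^{n_+}(1-\epsilon)^{n_-}\le e^{C\eta n}$. The matrices $K'$ so obtained therefore have $U$-probability at least $e^{-C\eta n-o(n)}$.

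Now require $r_i\cdot\sigma\ge\eta n$ for all $i$, which has probability at least $e^{-C\eta^2n}$. Since $T_S\to0$, Eq. (21) confines $S$ to within $\eta n/4$ flips of $\pm\sigma$, up to negligible probability. There the fields $h_i$ have a common sign and modulus at least $\eta\kappa/2\gg\sqrt n$. Hence $1-\Psi$ is negligible and $D\le C\eta n+o(n)$. Letting $\eta\to0$ completes the proof. ∎

## V. Conclusions and Discussions

We have established the three regimes of Ref. [1] in a large-$N$ limit of the original model. The mechanism is that selection on the targets orders the other spins. On the scale $T_S\propto\sqrt N$, Lemmas 1 and 2 show that the cheapest way to do so is a uniform bias toward a single pattern. This one structure yields the local Mattis property, the funnel and the tolerance to mutation.

As the noise decreases, less order suffices to hold the targets, and entropy pushes the genotype toward the critical point $\lambda=1$. This explains both the loss of robustness and the exponent $1/4$. By Eq. (19), moving far enough past the critical point costs an entropy of order $T_S^4$, up to logarithms. Removing frustration around the targets costs an entropy of order $N$. For $T_S\ll N^{1/4}$, it is cheaper to order the non-targets slightly more and leave the target couplings frustrated.

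Reference [1] inferred $T_S^{c1}\propto\sqrt N$ from small systems at fixed selection strength and fixed $t/N$. Our limit is different, and in it the two boundaries scale differently, so the ratio $T_S^{c2}/T_S^{c1}$ diverges.

Several questions remain open. We have not treated $t\propto N$, the crossover at $a=1/4$, or temperatures from order one up to $N^{o(1)}$. We have shown that the low-noise phase is adapted and frustrated, but have not determined where it acquires spin-glass order. Finally, the results concern the stationary distribution of genotypes and do not bound the time that evolution needs to reach it.
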